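\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled,linesnumbered]{algorithm2e}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{mydef}{Definition}
\newtheorem{rem}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\X}{\mathcal X}
\newcommand{\Y}{\mathcal Y}
\newcommand{\K}{\mathcal K}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\gap}{\mathrm{gap}}
\newcommand{\proj}{\mathrm{proj}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Balanced Halpern PDHG for Conic Programming:\\ A Universal Rate in Backward Error}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that every conic program can be solved to backward error $\epsilon$ by a matrix-free method whose iteration count depends on $\epsilon$ alone. The method, balanced Halpern PDHG (bHPDHG), returns an instance within relative distance $\epsilon$ of the input, together with an exact optimal primal-dual pair or an exact infeasibility certificate for that instance. It uses $O(\epsilon^{-1}\log\log\epsilon^{-1})$ matrix-vector products and cone projections. The bound involves no dimension, solution norm, sharpness constant or condition number. It holds for all closed convex cones, including instances that are weakly infeasible or have a positive duality gap. A batched version needs $O(1/\epsilon)$ rounds of products, and we prove that every deterministic method needs $\Omega(1/\epsilon)$ rounds, already for linear programming. By comparison, PDHG with equal step-sizes needs $\Omega(\epsilon^{-2})$ iterations in this measure, with or without anchoring and restarts.
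\end{abstract}

\section{Introduction}

Conic programming includes linear programming (LP), second-order cone programming and semidefinite programming. When an instance is too large to factorize, it is increasingly solved by first-order methods that access the constraint matrix only through matrix-vector products. The leading example is the primal-dual hybrid gradient method (PDHG)~\cite{CP11}, which underlies PDLP~\cite{PDLP}. Lu and Yang~\cite{LY24} combined PDHG with Halpern anchoring, reflection and restarts. Their key observation is that anchoring controls the fixed point residual at the last iterate, which lets them treat feasible and infeasible LP with the same tool.

The guarantees known for these methods all contain a quantity that depends on the instance. It may be the norm of a solution~\cite{LLM11}, a sharpness constant~\cite{AHLL23,LY24}, a level-set ratio~\cite{XF26}, a circuit imbalance~\cite{CHTV}, or the distance to a point that attains the infimal displacement vector~\cite{PR23}. These quantities can be arbitrarily large on normalized data of fixed size. For non-polyhedral cones some of them need not exist, since a conic program may have neither a solution nor an infeasibility certificate. For such pathological instances the behavior of splitting methods has been described asymptotically~\cite{LRY19}, and the complexity theory of infeasibility detection sets them aside~\cite{PR23}.

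Numerical analysis separates the work of an algorithm from the conditioning of its input through the \emph{backward error}: the size of the smallest change in the data that makes the output exactly correct~\cite{RG67,Hig02}. Derezi\'nski, Nakatsukasa and Rebrova~\cite{DNR26} recently showed that iterative solvers for linear systems reduce the backward error at \emph{universal} rates, meaning rates that do not depend on the condition number. We are not aware of any such result for constrained optimization, even for LP.

The obstacle is structural. The optimality conditions contain the matrix twice, as $A$ and as $A^\top$, and a single perturbation must repair both occurrences. This forces the primal residual to be small relative to the primal iterate, and the dual residual to be small relative to the dual iterate, although the two iterates may have very different sizes. It also forces exact complementarity and a two-sided bound on the duality gap. A small residual of the whole KKT system does not give these properties together. This leaves two questions:
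\begin{itemize}
\item Can a matrix-free method reach backward error $\epsilon$ on every linear or conic program in a number of iterations that depends only on $\epsilon$?
\item If so, what is the best dependence on $\epsilon$?
\end{itemize}

We answer the first question positively. We answer the second up to a constant for the number of rounds, and up to a factor $\log\log(1/\epsilon)$ for the total number of products. The contributions are as follows:
\begin{itemize}
\item We characterize the backward error of a primal-dual pair within a factor of $2$, using a perturbation of $A$ of rank at most two (Section~\ref{sec:backward}).
\item We introduce balanced Halpern PDHG (bHPDHG), which runs Halpern PDHG with a few primal weights and then restarts once on the homogeneous self-dual embedding (Section~\ref{sec:alg}).
\item We prove that bHPDHG reaches backward error $\epsilon$ on every conic program with $O(\epsilon^{-1}\log\log\epsilon^{-1})$ products, or in $O(1/\epsilon)$ batched rounds (Section~\ref{sec:rate}).
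\item We prove an $\Omega(1/\epsilon)$ lower bound on the rounds of any deterministic method, and an $\Omega(\epsilon^{-2})$ lower bound for the usual variants of PDHG with equal step-sizes (Section~\ref{sec:lower}).
\end{itemize}

\subsection{Related literature}

{\bf Halpern iteration and PDHG.} Anchoring goes back to Halpern~\cite{Hal67}. Its tight rate in Hilbert spaces is due to Lieder~\cite{Lie21} and Kim~\cite{Kim21}. Lu and Yang~\cite{LY24} apply it to PDHG and to its reflection, and restart from one PDHG step beyond the last iterate. We use that scheme throughout. Their two-stage analysis also uses a bound on the residual in terms of the distance traveled from the anchor. This bound makes no reference to a solution, and it is the starting point of the present paper. The description of PDHG as a preconditioned proximal point method is from~\cite{HY12}.

{\bf Backward error.} The normwise backward error of a linear system was determined by Rigal and Gaches~\cite{RG67}. Perturbations that must explain a left and a right residual at once were studied for eigenvalue problems in~\cite{KPJ82} and for linear KKT systems in~\cite{Sun99}. Proposition~\ref{prop:pair} is a conic statement of the same kind. The universal rates of~\cite{DNR26} are $O(\epsilon^{-1/2})$ products for positive semidefinite systems and $O(1/\epsilon)$, up to a logarithmic factor, for general systems. Their methods always return a solution. Ours may return a certificate when the input is within $\epsilon$ of infeasibility, so it does not subsume their results.

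{\bf Approximate data and condition numbers.} Renegar~\cite{Ren94,Ren95} developed a perturbation and complexity theory for conic programs based on the distance to ill-posedness. We use his problem format and normwise perturbations. Elementary algorithms for conic \emph{feasibility} with bounds in terms of such condition measures appear in~\cite{EF00,SP12}.

{\bf Infeasibility and homogeneous embeddings.} The iterates of ADMM and PDHG encode infeasibility certificates~\cite{BGSB19,ADLL24}, and Park and Ryu~\cite{PR23} obtained the optimal rate for estimating the infimal displacement vector. The homogeneous self-dual embedding~\cite{YTM94} is the basis of SCS~\cite{SCS}. Lu and Tang~\cite{LT26} run restarted reflected Halpern iteration with a generalized PDHG operator on such an embedding for LP, and we claim no novelty for that combination. What matters here is the choice of the anchor and of the scaling. The argument that the last restart stays near its anchor is in the spirit of the Br{\o}ndsted--Rockafellar principle~\cite{BR65}.

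{\bf Primal weights.} PDLP adjusts the ratio of the primal and dual step-sizes by a heuristic~\cite{PDLP}. We find a suitable ratio by bisection on its logarithm, as Carmon and Hinder~\cite{CH22} do for the step-size of stochastic gradient descent. Batched implementations of Halpern PDHG are described in~\cite{BGMLS26}.

\subsection{Notation}

We write $\|\cdot\|$ for the Euclidean norm of a vector and the spectral norm of a matrix, and $\dist$ and $\proj$ for Euclidean distance and projection. For a positive definite matrix $P$, let $\ip{z}{z'}_P=z^\top Pz'$ and $\|z\|_P^2=\ip zz_P$. The dual of a closed convex cone $\mathcal C$ is $\mathcal C^*=\{s: s^\top x\ge0\text{ for all }x\in\mathcal C\}$. Its normal cone at $x\in\mathcal C$ is $N_{\mathcal C}(x)=\{-s: s\in\mathcal C^*,\ s^\top x=0\}$. Since $\proj_{\mathcal C^*}(v)=v+\proj_{\mathcal C}(-v)$, one projection onto $\mathcal C$ also gives the projection onto $\mathcal C^*$. All computations are in exact arithmetic, and all constants hidden in $O(\cdot)$ and $\Omega(\cdot)$ are absolute.

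\section{Backward error for conic programming}\label{sec:backward}

Let $\X\subseteq\R^n$ and $\Y\subseteq\R^m$ be closed convex cones. An instance $(A,b,c)$ defines the primal-dual pair of problems
\begin{equation}\label{eq:conic}
\min_{x\in\X}\ c^\top x\ \ \text{s.t.}\ \ Ax-b\in\Y^*,
\qquad\qquad
\max_{y\in\Y}\ b^\top y\ \ \text{s.t.}\ \ c-A^\top y\in\X^* .
\end{equation}
Standard form LP is the case $\X=\R^n_+$, $\Y=\R^m$. We assume throughout that
\begin{equation}\label{eq:normalized}
\|A\|\le1,\qquad\|b\|\le1,\qquad\|c\|\le1 .
\end{equation}
Dividing $A$, $b$ and $c$ by positive numbers only rescales the solutions. If nonzero data are divided by their norms, the definition below is the usual normwise relative backward error.

\begin{mydef}\label{def:answer}
An \emph{answer} to $(A,b,c)$ is one of the following:
\begin{enumerate}
\item[(a)] an optimal pair: $x$ and $y$ feasible in \eqref{eq:conic} with $c^\top x=b^\top y$;
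\item[(b)] a certificate of primal infeasibility: $y\in\Y$ with $-A^\top y\in\X^*$ and $b^\top y>0$;
\item[(c)] a certificate of dual infeasibility: $x\in\X$ with $Ax\in\Y^*$ and $c^\top x<0$.
\end{enumerate}
An output has \emph{backward error at most $\epsilon$} if it is an answer to some instance $(A+\Delta A,b+\Delta b,c+\Delta c)$, with the same cones, such that $\max\{\|\Delta A\|,\|\Delta b\|,\|\Delta c\|\}\le\epsilon$.
\end{mydef}

The substitution $(A,b,c,\X,\Y,x,y)\mapsto(-A^\top,-c,-b,\Y,\X,y,x)$ exchanges the two problems in \eqref{eq:conic}. We refer to it as \emph{symmetry}.

It is convenient to work with points $w=(x,y,\tau)$ of the cone $\K=\X\times\Y\times\R_+$. We define their primal and dual sizes, their constraint violations, and their gap by
\begin{gather*}
\mu_x(w)=\|(x,\tau)\|,\qquad\mu_y(w)=\|(y,\tau)\|,\\
\pi_x(w)=\dist(Ax-\tau b,\Y^*),\qquad\pi_y(w)=\dist(\tau c-A^\top y,\X^*),\qquad\gap(w)=c^\top x-b^\top y .
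\end{gather*}
The functions $\mu_x,\mu_y$ are seminorms, $\pi_x,\pi_y$ are positively homogeneous and subadditive, and $\gap$ is linear.

The next proposition characterizes the backward error of a pair.

\begin{prop}\label{prop:pair}
Let $w=(x,y,1)\in\K$ and $\theta>0$. Suppose that there are $s\in\X^*$ and $u\in\Y^*$ with $s^\top x=u^\top y=0$ such that $p=Ax-b-u$ and $q=c-A^\top y-s$ satisfy
\begin{equation}\label{eq:criterion}
\|p\|\le\theta\mu_x(w),\qquad\|q\|\le\theta\mu_y(w),\qquad|\gap(w)|\le\theta\max\{\mu_x(w),\mu_y(w)\} .
\end{equation}
Then $(x,y)$ has backward error at most $2\theta$, with an explicit $\Delta A$ of rank at most two. Conversely, if $(x,y)$ has backward error at most $\theta/2$, then such $s$ and $u$ exist.
\end{prop}

\begin{proof}
We construct a perturbation with
\begin{equation}\label{eq:slacks}
(A+\Delta A)x-(b+\Delta b)=u,\qquad(c+\Delta c)-(A+\Delta A)^\top y=s .
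\end{equation}
Then $x$ and $y$ are feasible for the perturbed instance, and their gap in it is $s^\top x+u^\top y=0$.

If $\|x\|\le1$ and $\|y\|\le1$, take $\Delta A=0$, $\Delta b=p$ and $\Delta c=-q$. These have norm at most $\sqrt2\,\theta$.

Otherwise, by symmetry, we may assume $\|y\|\ge\max\{1,\|x\|\}$. Then $\mu_x(w)\le\mu_y(w)\le\sqrt2\|y\|$. Let $p_\perp$ be the component of $p$ orthogonal to $y$, and set
\[
\Delta A=\frac{yq^\top}{\|y\|^2}-\frac{p_\perp x^\top}{\mu_x(w)^2},\qquad\Delta b=p+\Delta A\,x,\qquad\Delta c=0 .
\]
The first equation in \eqref{eq:slacks} holds by the choice of $\Delta b$, and the second holds because $\Delta A^\top y=q$. Complementarity gives $\gap(w)=q^\top x+p^\top y$. Using $\mu_x(w)^2=1+\|x\|^2$, we obtain
\[
\Delta b=\frac{\gap(w)}{\|y\|^2}\,y+\frac{p_\perp}{\mu_x(w)^2} .
\]
In both $\Delta A$ and $\Delta b$, the two terms have orthogonal ranges. By \eqref{eq:criterion}, the first term has norm at most $\sqrt2\,\theta$ and the second has norm at most $\theta$. Hence $\|\Delta A\|$ and $\|\Delta b\|$ are at most $\sqrt3\,\theta$.

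For the converse, define $u$ and $s$ by \eqref{eq:slacks}. The numbers $s^\top x$ and $u^\top y$ are nonnegative and sum to zero, so both vanish. Moreover, $\|p\|\le\frac\theta2(1+\|x\|)$, $\|q\|\le\frac\theta2(1+\|y\|)$ and $|\gap(w)|\le\frac\theta2(\|x\|+\|y\|)$, which imply \eqref{eq:criterion}.
\end{proof}

\begin{rem}
The gap condition does not follow from the other two. Take $\X=\Y=\R$, $A=\alpha\in(0,1)$, $b=c=1$, $x=1/\alpha-1$ and $y=1/\alpha+1$. Each of $x$ and $y$ is feasible for some instance within distance $\alpha^2$. The gap is $-2$, however, so the backward error of the pair is at least $2/(|x|+|y|)=\alpha$.
\end{rem}

Certificates are simpler. Call a nonzero $y\in\Y$ a \emph{dual $\theta$-ray} if $\dist(-A^\top y,\X^*)\le\theta\|y\|$ and $b^\top y\ge-\theta\|y\|$. Call a nonzero $x\in\X$ a \emph{primal $\theta$-ray} if $\dist(Ax,\Y^*)\le\theta\|x\|$ and $c^\top x\le\theta\|x\|$.

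\begin{prop}\label{prop:ray}
For $\theta>0$, a primal or dual $\theta$-ray is an infeasibility certificate with backward error at most $2\theta$, with an explicit $\Delta A$ of rank at most one.
\end{prop}

\begin{proof}
By symmetry it suffices to treat a dual ray $y$. Let $s=\proj_{\X^*}(-A^\top y)$ and $q=-A^\top y-s$. Set $\Delta A=yq^\top/\|y\|^2$, $\Delta b=2\theta y/\|y\|$ and $\Delta c=0$. Then $\|\Delta A\|\le\theta$, $-(A+\Delta A)^\top y=s\in\X^*$, and $(b+\Delta b)^\top y\ge\theta\|y\|>0$.
\end{proof}

\section{Balanced Halpern PDHG for conic programming}\label{sec:alg}

This section defines the operator, the Halpern epoch built on it, and the full method.

For a weight $\omega>0$, let
\[
\beta=\min\{1,\omega\},\qquad\gamma=\min\{1,1/\omega\},\qquad b_\omega=\beta b,\qquad c_\omega=\gamma c,\qquad D_\omega(x,y,\tau)=(\beta x,\gamma y,\tau).
\]
Thus $\beta/\gamma=\omega$ and $\max\{\beta,\gamma\}=1$. Define
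\[
Q_\omega=\begin{pmatrix}0&-A^\top&c_\omega\\A&0&-b_\omega\\-c_\omega^\top&b_\omega^\top&0\end{pmatrix},
\qquad
P_\omega=\begin{pmatrix}4I&A^\top&-c_\omega\\A&4I&b_\omega\\-c_\omega^\top&b_\omega^\top&4\end{pmatrix}.
\]
The matrix $Q_\omega$ is skew-symmetric. It is the self-dual embedding of the scaled instance $(A,b_\omega,c_\omega)$, and for $w=(x,y,\tau)$ it satisfies
\begin{equation}\label{eq:scaling}
Q_\omega D_\omega w=\big(\gamma(\tau c-A^\top y),\ \beta(Ax-\tau b),\ -\beta\gamma\,\gap(w)\big).
\end{equation}

Let $\mathcal I$ be either $\{1\}$ or $\R_+$, and put $\mathcal Z=\X\times\Y\times\mathcal I$. The operator $T(x,y,\tau)=(x^+,y^+,\tau^+)$ is given by
\begin{equation}\label{eq:pdhg}
\begin{cases}
x^+=\proj_\X\big(x-\tfrac14(\tau c_\omega-A^\top y)\big),\\[2pt]
y^+=\proj_\Y\big(y-\tfrac14(A(2x^+-x)-\tau b_\omega)\big),\\[2pt]
\tau^+=\proj_{\mathcal I}\big(\tau-\tfrac14(b_\omega^\top(2y^+-y)-c_\omega^\top(2x^+-x))\big).
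\end{cases}
\end{equation}
When $\mathcal I=\{1\}$ and $\tau=1$, this is ordinary PDHG with primal weight $\omega$, written in scaled variables. When $\mathcal I=\R_+$, it acts on the embedding. One step costs one product with each of $A$ and $A^\top$, and one projection onto each cone.

Algorithm~\ref{alg:epoch} is one epoch of the reflected Halpern scheme of~\cite{LY24} for this operator.

\begin{algorithm}[h]
\caption{$\mathrm{Epoch}(\omega,\mathcal I,z^0,K)$}\label{alg:epoch}
\For{$k=0,\dots,K-2$}{
$z^{k+1}\leftarrow\frac{k+1}{k+2}\big(2T(z^k)-z^k\big)+\frac1{k+2}z^0$\;
}
\Return $\zeta=T(z^{K-1})$ and $r=P_\omega(z^{K-1}-\zeta)$\;
\end{algorithm}

For a target accuracy $\epsilon\in(0,1/2]$, fix
\begin{equation}\label{eq:params}
K_2=\lceil12/\epsilon\rceil,\qquad K_1=672K_2,\qquad J=\lceil\log_2(1/\epsilon)\rceil .
\end{equation}
To \emph{probe} an integer $j$ means to run $\mathrm{Epoch}(2^j,\{1\},(0,0,1),K_1)$ and to set $w_j=D_{2^j}^{-1}\zeta$. The point $w_j$ is called
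\[
\emph{dual-heavy}\ \text{ if }\ \frac{\mu_y(w_j)}{2^j\mu_x(w_j)}>4,
\qquad
\emph{primal-heavy}\ \text{ if }\ \frac{\mu_y(w_j)}{2^j\mu_x(w_j)}<\frac14,
\]
and \emph{balanced} otherwise. Algorithm~\ref{alg:main} is the full method.

\begin{algorithm}[h]
\caption{Balanced Halpern PDHG (bHPDHG) for \eqref{eq:conic}}\label{alg:main}
\SetKwInOut{Input}{Input}
\Input{An instance satisfying \eqref{eq:normalized}, and $\epsilon\in(0,1/2]$.}
\tcp{Stage I}
$j_-\leftarrow-J$, $j_+\leftarrow J$, and probe $j_-$ and $j_+$\;
\lIf{$w_J$ is dual-heavy}{\Return its $y$ as a certificate}
\lIf{$w_{-J}$ is primal-heavy}{\Return its $x$ as a certificate}
\While{no probe has been balanced and $j_+-j_->1$}{
probe $j=\lfloor(j_-+j_+)/2\rfloor$\;
$j_-\leftarrow j$ if $w_j$ is dual-heavy, and $j_+\leftarrow j$ if $w_j$ is primal-heavy\;
}
\lIf{some probe $w_j$ is balanced}{$w\leftarrow w_j$}
\lElse{$w\leftarrow2^{j_-}w_{j_-}/\mu_y(w_{j_-})+w_{j_+}/\mu_x(w_{j_+})$}
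\tcp{Stage II}
$\omega\leftarrow\mu_y(w)/\mu_x(w)$, and rescale $w$ so that $\beta\mu_x(w)=\gamma\mu_y(w)=1$\;
$(\zeta,r)\leftarrow\mathrm{Epoch}(\omega,\R_+,D_\omega w,K_2)$, and $(\hat x,\hat y,\hat\tau)\leftarrow D_\omega^{-1}\zeta$\;
\lIf{$\hat\tau>0$}{\Return the pair $(\hat x/\hat\tau,\hat y/\hat\tau)$}
\lElse{\Return the certificate $\hat x$ if $c^\top\hat x\le\frac\epsilon2\|\hat x\|$, and $\hat y$ otherwise}
\end{algorithm}

The two stages serve different purposes. Stage I finds a point whose two violations are each small on their own scale. Its gap may be very negative, and adding two probes destroys complementarity. Stage II repairs both defects while moving the point by only a fraction of its size, so the scales found in Stage I remain valid.

\section{Universal convergence rate of bHPDHG}\label{sec:rate}

The following theorem is the main result of the paper.

\begin{thm}[Universal rate]\label{thm:main}
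Let $\X$ and $\Y$ be closed convex cones, let $(A,b,c)$ satisfy \eqref{eq:normalized}, and let $\epsilon\in(0,1/2]$. Then the following hold for Algorithm~\ref{alg:main}.
\begin{enumerate}
\item[(i)] Its output has backward error at most $\epsilon$. A corresponding perturbation, with $\Delta A$ of rank at most two and given in factored form, can be computed with $O(1)$ further products and projections.
\item[(ii)] It takes at most
\[
\big(\lceil\log_2J\rceil+3\big)K_1+K_2=O\Big(\frac1\epsilon\,\log\log\frac4\epsilon\Big)
\]
steps of the form \eqref{eq:pdhg}, and it stores $O(1)$ vectors.
\item[(iii)] If all $2J+1$ possible probes are run side by side, it takes $O(1/\epsilon)$ rounds, each consisting of $O(\log(1/\epsilon))$ independent products and projections.
\end{enumerate}
\end{thm}

\begin{rem}
The theorem does not assume feasibility, strong duality or attainment. Running the method for $\epsilon=\frac12,\frac14,\dots$ gives backward error $O(\log\log k/k)$ after $k$ products on every instance. The constants in \eqref{eq:params} are not optimized.
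\end{rem}

\begin{rem}
Let $\rho$ be the distance from $(A,b,c)$ to the set of instances whose primal or dual feasibility status is different, as in~\cite{Ren94}. If $\epsilon<\rho$, the status reported by bHPDHG is that of the input itself. In particular, a feasible primal-dual input can lead to a certificate only if it is within $\epsilon$ of an infeasible one. Theorem~\ref{thm:lower}(ii) shows that a deterministic method cannot avoid this outcome.
\end{rem}

The rest of the section proves Theorem~\ref{thm:main}. We start with two lemmas that are used in both stages. We drop the subscript of $P_\omega$ and $Q_\omega$ when the weight is fixed.

\begin{lem}\label{lem:step}
We have $2I\preceq P\preceq6I$, and for every $z$,
\begin{equation}\label{eq:inclusion}
P(z-T(z))\in QT(z)+N_{\mathcal Z}(T(z)).
\end{equation}
Consequently, for all $z$ and $z'$,
\begin{equation}\label{eq:monotone}
\big\langle(z-T(z))-(z'-T(z')),\ T(z)-T(z')\big\rangle_P\ge0,
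\end{equation}
and both $T$ and $2T-I$ are non-expansive in $\|\cdot\|_P$.
\end{lem}

\begin{proof}
For $z=(x,y,\tau)$, condition \eqref{eq:normalized} gives
\[
|z^\top(P-4I)z|\le2\big(\|x\|\|y\|+\|x\||\tau|+\|y\||\tau|\big)\le2\|z\|^2 .
\]
The three blocks of $P(z-T(z))-QT(z)$ are
\begin{gather*}
4(x-x^+)-(\tau c_\omega-A^\top y),\qquad4(y-y^+)-\big(A(2x^+-x)-\tau b_\omega\big),\\
4(\tau-\tau^+)-\big(b_\omega^\top(2y^+-y)-c_\omega^\top(2x^+-x)\big).
\end{gather*}
They lie in the respective normal cones by the optimality conditions of the projections in \eqref{eq:pdhg}. This proves \eqref{eq:inclusion}. Since $Q$ is skew-symmetric, $Q+N_{\mathcal Z}$ is monotone, which gives \eqref{eq:monotone}. Inequality \eqref{eq:monotone} says that $T$ is firmly non-expansive, and the last claim follows.
\end{proof}

The second lemma is the potential inequality behind the Halpern rate~\cite{Lie21,Kim21}, as used in~\cite{LY24}. We include the proof because we need its sign as well as its norm consequence, and we need it when $T$ has no fixed point.

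\begin{lem}\label{lem:halpern}
The output of $\mathrm{Epoch}(\omega,\mathcal I,z^0,K)$ satisfies $r\in Q\zeta+N_{\mathcal Z}(\zeta)$ and
\[
\ip r{\zeta-z^0}\le-\frac K6\|r\|^2 .
\]
In particular, $\|r\|\le\frac6K\|\zeta-z^0\|$.
\end{lem}

\begin{proof}
The inclusion is \eqref{eq:inclusion}. Put $h_k=z^k-T(z^k)$, $e_k=T(z^k)-z^0$, and
\[
U_k=(k+1)\ip{h_k}{e_k}_P+(k+1)^2\|h_k\|_P^2 .
\]
Since $e_0=-h_0$, we have $U_0=0$. The update reads $(k+2)(e_{k+1}+h_{k+1})=(k+1)(e_k-h_k)$. With $g=(k+2)h_{k+1}+(k+1)h_k$, it can be written in the two forms
\[
(k+1)(e_{k+1}-e_k)=-e_{k+1}-g,\qquad(k+2)(e_{k+1}-e_k)=-e_k-g .
\]
Therefore, by \eqref{eq:monotone},
\begin{align*}
0&\le(k+1)(k+2)\ip{h_{k+1}-h_k}{e_{k+1}-e_k}_P\\
&=-(k+2)\ip{h_{k+1}}{e_{k+1}+g}_P+(k+1)\ip{h_k}{e_k+g}_P=U_k-U_{k+1},
\end{align*}
where the terms in $\ip{h_k}{h_{k+1}}_P$ cancel. Hence $U_{K-1}\le0$, which means $\ip r{\zeta-z^0}\le-K\|h_{K-1}\|_P^2$. Finally, $\|r\|^2\le6\|h_{K-1}\|_P^2$ because $P\preceq6I$. The last claim follows from the Cauchy--Schwarz inequality.
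\end{proof}

\subsection{Stage I: balancing the two violations}

The target of Stage I is the following weight-free notion.

\begin{mydef}
A point $w\in\K$ with $\mu_x(w),\mu_y(w)>0$ is a \emph{relaxed $\theta$-solution} if
\[
\pi_x(w)\le\theta\mu_x(w),\qquad\pi_y(w)\le\theta\mu_y(w),\qquad\gap(w)\le0 .
\]
\end{mydef}

This property is preserved when $w$ is multiplied by a positive number. Let $\delta=6/K_1$. By \eqref{eq:params},
\begin{equation}\label{eq:delta}
8\delta=\frac1{14K_2},\qquad\delta\le\frac\epsilon{1344}.
\end{equation}

\begin{thm}[Stage I]\label{thm:stage1}
Stage I makes at most $\lceil\log_2J\rceil+3$ probes. Either it returns a primal or dual $(\epsilon/2)$-ray, or it passes a relaxed $8\delta$-solution to Stage II.
\end{thm}

A single probe bounds each violation by a mixture of the two sizes.

\begin{lem}\label{lem:probe}
With $\omega=2^j$, the point $w_j$ belongs to $\K$ and satisfies
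\[
\pi_x(w_j)\le\delta\Big(\mu_x(w_j)+\frac{\mu_y(w_j)}\omega\Big),\qquad
\pi_y(w_j)\le\delta\big(\omega\mu_x(w_j)+\mu_y(w_j)\big),\qquad
\gap(w_j)\le0 .
\]
\end{lem}

\begin{proof}
Write $w_j=(x,y,1)$ and $r=(r_x,r_y,r_\tau)$. Then $\zeta-z^0=(\beta x,\gamma y,0)$, so Lemma~\ref{lem:halpern} gives $\|r\|\le\delta(\beta\|x\|+\gamma\|y\|)$. By \eqref{eq:scaling} and the inclusion in that lemma, there are $s\in\X^*$ and $u\in\Y^*$ with $s^\top x=u^\top y=0$ and
\[
r_x=\gamma(c-A^\top y-s),\qquad r_y=\beta(Ax-b-u).
\]
Hence $\pi_x(w_j)\le\|r\|/\beta$ and $\pi_y(w_j)\le\|r\|/\gamma$, which give the first two bounds. Moreover, $\ip r{\zeta-z^0}=\beta\gamma\,\gap(w_j)$, and this is nonpositive by Lemma~\ref{lem:halpern}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stage1}]
The initial interval has length $2J$, so the loop makes at most $\lceil\log_2(2J)\rceil$ probes. Together with the two initial probes, this gives the stated count. There are three ways in which the stage can end.

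\emph{An endpoint returns a certificate.} Suppose $w_J=(x,y,1)$ is dual-heavy, and abbreviate its sizes by $\mu_x$ and $\mu_y$. Since $2^J\ge1/\epsilon$, we have $1\le\mu_x<\epsilon\mu_y/4$. In particular $\mu_y>8$, so $\|y\|\ge0.99\mu_y$. By Lemma~\ref{lem:probe} and \eqref{eq:delta},
\begin{gather*}
\dist(-A^\top y,\X^*)\le\pi_y(w_J)+\|c\|\le\Big(\frac{5\delta}4+\frac\epsilon4\Big)\mu_y\le\frac\epsilon2\|y\|,\\
b^\top y\ge c^\top x\ge-\mu_x\ge-\frac\epsilon2\|y\| .
\end{gather*}
Thus $y$ is a dual $(\epsilon/2)$-ray. The bounds of Lemma~\ref{lem:probe} are invariant under symmetry combined with $\omega\mapsto1/\omega$. Hence a primal-heavy $w_{-J}$ gives a primal $(\epsilon/2)$-ray in the same way.

\emph{Some probe $w_j$ is balanced.} Lemma~\ref{lem:probe} then gives $\pi_x(w_j)\le5\delta\mu_x(w_j)$, $\pi_y(w_j)\le5\delta\mu_y(w_j)$ and $\gap(w_j)\le0$.

\emph{No probe is balanced.} Then $w_{j_-}$ is dual-heavy and $w_{j_+}$ is primal-heavy throughout the loop, and at its end $j_+=j_-+1$. Let $\omega=2^{j_-}$. The algorithm forms $w=w'+w''$, where $w'$ and $w''$ are the positive multiples of $w_{j_-}$ and $w_{j_+}$ with $\mu_y(w')=\omega$ and $\mu_x(w'')=1$. The heaviness conditions, at weights $\omega$ and $2\omega$, give
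\[
\mu_x(w')<\frac14,\qquad\mu_y(w'')<\frac\omega2 .
\]
By the triangle inequality, $\mu_x(w)\ge3/4$ and $\mu_y(w)\ge\omega/2$. By subadditivity and Lemma~\ref{lem:probe},
\begin{align*}
\pi_x(w)&\le\delta\Big(\frac14+1\Big)+\delta\Big(1+\frac14\Big)=\frac52\delta\le8\delta\mu_x(w),\\
\pi_y(w)&\le\delta\Big(\frac\omega4+\omega\Big)+\delta\Big(2\omega+\frac\omega2\Big)=\frac{15}4\delta\omega\le8\delta\mu_y(w).
\end{align*}
Finally, $w\in\K$ because $\K$ is a convex cone, and $\gap(w)\le0$ by linearity.
\end{proof}

\subsection{Stage II: restoring complementarity and the gap}

We now show that one restart turns a relaxed solution into an answer.

\begin{thm}[Stage II]\label{thm:stage2}
Suppose Stage II starts from a relaxed $\theta$-solution $w$ with $14K_2\theta\le1$. Then its output has backward error at most $\epsilon$.
\end{thm}

The anchor is not complementary, and we have no useful bound on its fixed point residual. The next lemma shows that the epoch nevertheless stays close to it. The argument uses the homogeneity of the embedding.

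\begin{lem}\label{lem:drift}
Let $z^0\in\K$, and let $\zeta$ be the output of $\mathrm{Epoch}(\omega,\R_+,z^0,K)$. Then
\[
\|\zeta-z^0\|^2\le K\xi,\qquad\text{where}\quad\xi=\sqrt3\,\|z^0\|\,\dist(Qz^0,\K^*).
\]
\end{lem}

\begin{proof}
Write $\zeta^k=T(z^k)$ and $r^k=P(z^k-\zeta^k)$. Since $\mathcal I=\R_+$, we have $T(0)=0$. Non-expansiveness and induction give $\|\zeta^k\|_P\le\|z^k\|_P\le\|z^0\|_P$, and therefore $\|\zeta^k\|\le\sqrt3\|z^0\|$.

By \eqref{eq:inclusion}, the vector $\nu=Q\zeta^k-r^k$ lies in $\K^*$ and is orthogonal to $\zeta^k$. As $Q$ is skew-symmetric, this gives $\ip{r^k}{\zeta^k}=0$. Since $z^0$ and $\zeta^k$ both lie in $\K$, it also gives
\[
\ip{r^k}{z^0}=-\ip{\zeta^k}{Qz^0}-\ip\nu{z^0}\le-\ip{\zeta^k}{Qz^0}\le\|\zeta^k\|\,\dist(Qz^0,\K^*)\le\xi .
\]
Thus $\ip{z^k-\zeta^k}{\zeta^k-z^0}_P\ge-\xi$. Expanding the squares, we obtain
\begin{equation}\label{eq:drift}
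\|2\zeta^k-z^k-z^0\|_P^2\le\|z^k-z^0\|_P^2+4\xi,\qquad\|\zeta^k-z^0\|_P^2\le\|z^k-z^0\|_P^2+2\xi .
\end{equation}

We claim that $\|z^k-z^0\|_P^2\le2k\xi$. This is clear for $k=0$. Since $z^{k+1}-z^0=\frac{k+1}{k+2}(2\zeta^k-z^k-z^0)$, the first inequality in \eqref{eq:drift} gives the induction step
\[
\|z^{k+1}-z^0\|_P^2\le\frac{k+1}{k+2}(2k\xi+4\xi)=2(k+1)\xi .
\]
The second inequality in \eqref{eq:drift}, with $k=K-1$, now gives $\|\zeta-z^0\|_P^2\le2K\xi$. The lemma follows from $P\succeq2I$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stage2}]
After rescaling, $\beta\mu_x(w)=\gamma\mu_y(w)=1$. Let $z^0=D_\omega w$. Since $\beta^2+\gamma^2\ge1$, we have
\[
\|z^0\|^2\le\beta^2\mu_x(w)^2+\gamma^2\mu_y(w)^2=2 .
\]
By \eqref{eq:scaling} and $\gap(w)\le0$,
\[
\dist(Qz^0,\K^*)^2=\gamma^2\pi_y(w)^2+\beta^2\pi_x(w)^2\le2\theta^2 .
\]
Lemma~\ref{lem:drift} gives $\|\zeta-z^0\|^2\le2\sqrt3\,K_2\theta\le1/4$. Lemma~\ref{lem:halpern} then gives $\|r\|\le3/K_2\le\epsilon/4$.

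Let $\hat w=(\hat x,\hat y,\hat\tau)=D_\omega^{-1}\zeta$. The seminorms $z\mapsto\beta\mu_x(D_\omega^{-1}z)$ and $z\mapsto\gamma\mu_y(D_\omega^{-1}z)$ are bounded by $\|z\|$ and equal $1$ at $z^0$. Hence
\begin{equation}\label{eq:sizes}
\mu_x(\hat w)\ge\frac1{2\beta},\qquad\mu_y(\hat w)\ge\frac1{2\gamma},\qquad\max\{\mu_x(\hat w),\mu_y(\hat w)\}\ge\frac1{2\beta\gamma},
\end{equation}
where the third bound uses $\min\{\beta,\gamma\}=\beta\gamma$.

Because $r\in Q\zeta+N_\K(\zeta)$, we can write $Q\zeta-r=(\gamma s,\beta u,\beta\gamma\kappa)$ with
\[
s\in\X^*,\qquad u\in\Y^*,\qquad\kappa\ge0,\qquad s^\top\hat x=u^\top\hat y=\kappa\hat\tau=0 .
\]
Combining \eqref{eq:scaling}, \eqref{eq:sizes} and $\|r\|\le\epsilon/4$, we get
\begin{equation}\label{eq:final}
\begin{gathered}
\|A\hat x-\hat\tau b-u\|\le\frac\epsilon2\mu_x(\hat w),\qquad\|\hat\tau c-A^\top\hat y-s\|\le\frac\epsilon2\mu_y(\hat w),\\
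|\gap(\hat w)+\kappa|\le\frac\epsilon2\max\{\mu_x(\hat w),\mu_y(\hat w)\}.
\end{gathered}
\end{equation}

If $\hat\tau>0$, then $\kappa=0$. Dividing \eqref{eq:final} by $\hat\tau$ gives \eqref{eq:criterion} with parameter $\epsilon/2$, and Proposition~\ref{prop:pair} applies.

If $\hat\tau=0$, then $\|\hat x\|=\mu_x(\hat w)>0$ and $\|\hat y\|=\mu_y(\hat w)>0$. The first line of \eqref{eq:final} gives the distance conditions of an $(\epsilon/2)$-ray for both $\hat x$ and $\hat y$. The second line and $\kappa\ge0$ give
\[
c^\top\hat x-b^\top\hat y\le\frac\epsilon2\big(\|\hat x\|+\|\hat y\|\big).
\]
So either $c^\top\hat x\le\frac\epsilon2\|\hat x\|$ or $b^\top\hat y\ge-\frac\epsilon2\|\hat y\|$. In both cases the returned vector is an $(\epsilon/2)$-ray, and Proposition~\ref{prop:ray} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If Stage I returns a ray, Theorem~\ref{thm:stage1} and Proposition~\ref{prop:ray} bound its backward error by $\epsilon$. Otherwise Stage II receives a relaxed $8\delta$-solution, and by \eqref{eq:delta} Theorem~\ref{thm:stage2} applies. The perturbations are those constructed in Propositions~\ref{prop:pair} and~\ref{prop:ray}, and the slacks $s$ and $u$ are read off from $Q\zeta-r$. This proves (i).

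Each probe takes $K_1$ steps and Stage II takes $K_2$. Only the probes at $j_-$ and $j_+$ and the current epoch need to be stored. This proves (ii). The probes do not depend on one another, so they can all be computed in $K_1$ parallel steps before the bisection consults them. This proves (iii).
\end{proof}

\section{Lower bounds}\label{sec:lower}

We consider deterministic algorithms that know $b$, $c$ and the cones, and that access $A$ in rounds. In each round the algorithm submits at most $B$ vectors and receives their products with $A$ and $A^\top$. Its other computations are unrestricted.

\begin{thm}[Lower bound]\label{thm:lower}
Let $N,B\ge1$, let $m=n\ge N(B+1)+3$, and let $\X=\Y=\R^n$. Fix a deterministic algorithm that uses at most $N$ rounds. Each of the following holds on some instance with $A$ invertible and $\|A\|=\|b\|=\|c\|=1$.
\begin{enumerate}
\item[(i)] The output has backward error greater than $\frac1{3(N+2)}$.
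\item[(ii)] The output is not a pair with backward error at most $1/5$.
\end{enumerate}
\end{thm}

\begin{rem}
By (i), backward error $\epsilon$ requires at least $\frac1{3\epsilon}-2$ rounds, whatever the batch size. Thus Theorem~\ref{thm:main}(iii) is optimal up to a constant, and Theorem~\ref{thm:main}(ii) is optimal up to its $\log\log$ factor. By (ii), a deterministic method that must return a pair on every solvable instance has no bound in terms of $\epsilon$ alone. Certificates are therefore a necessary part of Definition~\ref{def:answer}.
\end{rem}

The next proposition shows that anchoring and restarts with equal step-sizes do not achieve this rate. Let $T_\eta$ be the usual PDHG operator for \eqref{eq:conic}, with both step-sizes equal to $\eta\le1/2$. Consider any method that starts at the origin and forms each new point as a convex combination of earlier points and their images under $T_\eta$ or $2T_\eta-I$. This class contains PDHG and its restarted averaged~\cite{AHLL23}, restarted Halpern and reflected~\cite{LY24} variants.

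\begin{prop}\label{prop:fixed}
For every $\epsilon\le1/6$ there is an LP with two variables and two constraints such that no certificate has backward error at most $\epsilon$, and every method in this class needs more than $\frac1{18\epsilon^2}$ applications of $T_\eta$ to produce a pair with backward error at most $\epsilon$.
\end{prop}

We prove the two statements in turn. The first proof uses Nemirovsky's resisting oracle technique~\cite{Nem92}.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $\ell=N+2$ and $\lambda\in\{1,2\}$. For orthonormal vectors $v_1,\dots,v_\ell$, and with $v_{\ell+1}=0$, set
\[
A=I-\frac\lambda{1+\lambda}\sum_{i=1}^\ell(v_i+v_{i+1})v_i^\top,\qquad b=c=v_1 .
\]
Then $Av_i=(v_i-\lambda v_{i+1})/(1+\lambda)$, and $A$ is the identity on the orthogonal complement of the $v_i$. So $A$ is invertible and $\|A\|=1$. If a vector is orthogonal to $v_{t+1},\dots,v_\ell$, then its products with $A$ and $A^\top$ are determined by $v_1,\dots,v_{t+1}$.

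Fix $v_1$ in advance. After seeing the queries of round $t\le N$, choose $v_{t+1}$ orthogonal to $v_1,\dots,v_t$ and to all queries so far, and answer as if all later $v_i$ were orthogonal to these queries too. Let $x$ be the primal part of the output if it is a pair, and let $x=0$ otherwise. Choose $v_\ell$ orthogonal to the earlier $v_i$, to all queries, and to $x$. The dimension is large enough for these choices, and all answers agree with the resulting matrix.

Write $x=\sum_{i=1}^\ell x_iv_i+x_\perp$, where $x_\ell=0$, and put $x_0=(1+\lambda)/\lambda\ge1$. Then
\[
Ax-b=\frac1{1+\lambda}\sum_{i=1}^\ell f_iv_i+x_\perp,\qquad f_i=x_i-\lambda x_{i-1}.
\]
Solving backward from $x_\ell=0$ gives $x_{i-1}=-\sum_{j=1}^{\ell-i+1}\lambda^{-j}f_{i+j-1}$. Hence $\|(x_0,\dots,x_{\ell-1})\|\le\|f\|\sum_{j=1}^\ell\lambda^{-j}$, and so
\[
\|(x,1)\|\le C_\lambda\|Ax-b\|,\qquad\text{with }C_1=2\ell\text{ and }C_2=3 .
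\]
If the output is a pair with backward error at most $\epsilon$, then
\[
\|Ax-b\|\le\epsilon(1+\|x\|)\le\sqrt2\,\epsilon\|(x,1)\|,
\]
and therefore $\epsilon\ge1/(\sqrt2\,C_\lambda)$. For $\lambda=2$ this exceeds $1/5$, which proves (ii).

For $\lambda=1$ it exceeds $1/(3\ell)$, and it remains to consider certificates. For these cones, a certificate is a nonzero null vector of $A+\Delta A$ or of its transpose. On the span of the $v_i$ we have $A=(I-S)/2$, where $S$ is the shift, so $\|A^{-1}\|\le2\ell$. Any certificate therefore has backward error at least $1/(2\ell)$. This proves (i).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:fixed}]
Let $\alpha=3\epsilon\le1/2$, and take
\[
\X=\Y=\R^2_+,\qquad A=\mathrm{diag}(1,\alpha),\qquad b=(1/2,\alpha),\qquad c=(1/2,1/2).
\]
In every instance within distance $\epsilon$, the point $y=0$ is dual feasible. The point $x=(t,t)$ is primal feasible for large $t$, because $\alpha>\sqrt2\,\epsilon$. Hence no certificate has backward error at most $\epsilon$.

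The operator $T_\eta$ acts separately on $(x_1,y_1)$ and on $(x_2,y_2)$. If $x_2=0$ and $0\le y_2\le1/(2\alpha)$, then $T_\eta$ and $2T_\eta-I$ keep $x_2=0$ and increase $y_2$ by at most $2\eta\alpha\le\alpha$. By induction, every point produced with at most $1/(2\alpha^2)=1/(18\epsilon^2)$ applications has $x_2=0$.

On the first block, both maps fix $(1/2,1/2)$. They are non-expansive in the norm of the matrix with diagonal entries $1/\eta$ and off-diagonal entries $1$, whose condition number is at most $3$. Thus $|x_1-1/2|\le\sqrt{3/2}$, and so $\|x\|<2$. Such a point violates the second constraint by $\alpha=3\epsilon>\epsilon(1+\|x\|)$. It is therefore infeasible for every instance within distance $\epsilon$.
\end{proof}

\section{Conclusions}

We have shown that every conic program can be solved to backward error $\epsilon$ in $O(1/\epsilon)$ rounds of matrix-vector products, and that no deterministic method can do better. The method rests on the Halpern bound on the last residual in terms of the distance traveled, a search over the primal weight, and one restart on the self-dual embedding.

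Three questions remain open. We do not know whether the factor $\log\log(1/\epsilon)$ in the total number of products is necessary. Our lower bounds do not cover randomized methods. Finally, our perturbations are normwise and of low rank, and it is natural to ask what can be achieved when they must preserve the sparsity pattern of $A$. The results here are theoretical, and we have not tested the method numerically.

\end{document}
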